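\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\rn}{\mathbb{R}^{N}}
\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\dv}{\,{\rm d}v_g}
\numberwithin{equation}{section}

\begin{document}

\title[Comparison of multipolar Poincar\'e-Hardy inequalities]{A comparison theorem for multipolar Poincar\'e-Hardy inequalities on Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cartan-Hadamard manifold, multipolar Hardy inequality, Poincar\'e inequality, heat kernel comparison}

\begin{abstract}
We show that multipolar Poincar\'e-Hardy inequalities with completely monotone potentials pass, with unchanged constants, from hyperbolic space to every Cartan-Hadamard manifold of curvature at most $-1$, provided the distances between the poles increase by $\log4$. Some increase is necessary in general. None is needed for two poles, or within hyperbolic space, where the regular simplex is therefore an extremal configuration. A companion theorem in nonpositive curvature extends the optimal Euclidean bipolar Hardy inequality to all Cartan-Hadamard manifolds.
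\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to reduce multipolar Hardy inequalities on Cartan-Hadamard manifolds to the case of constant curvature. For one pole such a reduction is classical. Let $(\cM,g)$ be a Cartan-Hadamard manifold of dimension $N\ge3$, with distance $\dd$ and volume $\dd v_g$. Carron \cite{Carron} proved that, for every $y\in\cM$,
\begin{equation}\label{hardy}
\int_\cM|\nabla u|^2\dv\ge\frac{(N-2)^2}{4}\int_\cM\frac{u^2}{\dd(x,y)^2}\dv\qquad\forall\,u\in C_c^\infty(\cM).
\end{equation}
Inequality \eqref{hardy}, McKean's Poincar\'e inequality \cite{McKean} and the heat kernel bound of Debiard, Gaveau and Mazet \cite{DGM} have a common explanation: a decreasing radial supersolution of the model space remains a supersolution when the curvature is lowered.

\medskip
Consider now $M\ge2$ poles $y_1,\dots,y_M$ at mutual distances at least $2d$, and write $r_i=\dd(\cdot,y_i)$. In $\rn$, Bosi, Dolbeault and Esteban \cite{BDE} obtained by localization that
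\begin{equation}\label{bde}
\int_{\rn}|\nabla u|^2\,\dd x+\frac{C(M,N)}{d^2}\int_{\rn}u^2\,\dd x\ge\frac{(N-2)^2}{4}\sum_{i=1}^M\int_{\rn}\frac{u^2}{r_i^2}\,\dd x .
\end{equation}
The $L^2$ term cannot be dropped, because the masses add up at infinity, see \cite{FMT}. A faster decaying potential needs no such term, as in the optimal inequality of Cazacu and Zuazua \cite{CZ}:
\begin{equation}\label{cz}
\int_{\rn}|\nabla u|^2\,\dd x\ge\frac{(N-2)^2}{M^2}\sum_{i<j}\int_{\rn}\frac{|y_i-y_j|^2}{r_i^2r_j^2}\,u^2\,\dd x .
\end{equation}
Further critical weights are constructed in \cite{DFP}, and the $L^p$ theory is developed in \cite{JST}. As for the dependence on the poles, Lieb \cite{Lieb}, following Lieb and Simon \cite{LS}, proved that for superpositions of Gaussians the Euclidean ground state energy does not increase when all the distances between the poles are reduced.

\medskip
On manifolds, Faraci, Farkas and Krist\'aly \cite{FFK} found an analogue of \eqref{cz} with a curvature remainder. Its main term involves $|\nabla\log(r_i/r_j)|^2$, which in nonpositive curvature is at most $\dd(y_i,y_j)^2/(r_ir_j)^2$. Berchio, Ganguly and Grillo \cite{BGG}, whose work is our starting point, combined the localization of \cite{BDE} with the critical unipolar inequalities of \cite{BGGP}. They showed that strictly negative curvature removes the correction term of \eqref{bde} when the poles are far apart. Localization does not identify the best constant, the worst configuration or the worst manifold. In particular it does not say whether lowering the curvature preserves a given multipolar inequality, as it does a unipolar one. The radial argument is of no help here. Transplanting a supersolution $f(r_1,\dots,r_M)$ produces the terms $\partial_i\partial_jf\;\nabla r_i\cdot\nabla r_j$, and negative curvature changes them in the wrong direction.

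We answer this question by a comparison theorem, valid for any number of poles and all completely monotone potentials. This class contains the potentials in \eqref{bde} and \eqref{cz} and those of the Poincar\'e-Hardy inequalities of \cite{BGG}. By Theorem \ref{main}, an inequality that holds in the hyperbolic space $\hn$ holds with the same constants on every $N$-dimensional Cartan-Hadamard manifold of curvature at most $-1$, as soon as the distances between the poles are larger by $\log4$. The constant $\log 4$ cannot be replaced, in all dimensions, by one below $\log2$. There is no loss for two poles, nor within $\hn$. The last statement is a hyperbolic version of Lieb's theorem, which to our knowledge is also new. It follows that the best constant in the inequality of \cite{BGG} is that of the regular simplex, both in $\hn$ for $M\le N+1$ and in the whole class of manifolds for $M=2$. We also prove that \eqref{cz} with $M=2$ holds verbatim on every Cartan-Hadamard manifold.

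From \cite{Lieb} we take the idea of writing the potential as a superposition of Gaussians inside the heat semigroup. The resulting integrals cannot be computed on a manifold. We replace Gaussians by exponentials of suitably convex functions, and we control the terms $\nabla r_i\cdot\nabla r_j$ by passing to a Lipschitz envelope after each multiplication. The key fact, Lemma \ref{envelope}, is that an upper curvature bound makes this envelope convex again.

\medskip
Section \ref{results} contains the statements for negative curvature, which are proved in Section \ref{proofs}. Section \ref{general} treats nonpositive curvature. In Section \ref{remarks} we discuss the sharpness of the assumptions and the criticality of the optimal inequalities.

\section{Main results in negative curvature}\label{results}

In this section and the next, $\cM$ is an $N$-dimensional Cartan-Hadamard manifold with sectional curvature at most $-1$. Any other negative bound reduces to this one by scaling. No lower bound on the curvature is assumed.

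For a potential $V:\cM\to[0,\infty]$, the best constant in the corresponding Poincar\'e-Hardy inequality is
\[
\Lambda(\cM,V):=\inf\Big\{\int_\cM\big(|\nabla u|^2-Vu^2\big)\dv:\ u\in C_c^\infty(\cM),\ \|u\|_2=1\Big\}\in[-\infty,\infty).
\]
Let $P_\tau=e^{\tau\Delta}$ be the minimal heat semigroup. The heat kernel $p_\cM^V(\tau,x,x')\in(0,\infty]$ of $-\Delta-V$ is defined as the kernel of the Dyson series
\begin{equation}\label{dyson}
\sum_{n\ge0}\ \int_{\tau_k>0,\ \tau_0+\dots+\tau_n=\tau}P_{\tau_0}VP_{\tau_1}\cdots VP_{\tau_n}\,\dd\tau_1\cdots\dd\tau_n .
\end{equation}
For smooth bounded $V$ this is the usual positive, continuous kernel of $e^{\tau(\Delta+V)}$.

We first recall the known inequalities. For $N\ge3$ and $N-2\le\lambda\le\frac{(N-1)^2}4$, put $\gamma=\sqrt{(N-1)^2-4\lambda}$ and
\begin{equation}\label{Vlambda}
V_\lambda(r):=\frac{(\gamma+1)^2}{4r^2}+\frac{(N-1+\gamma)(N-3-\gamma)}{4\sinh^2r}+\frac{\gamma(\gamma+1)}2\,\frac{r\coth r-1}{r^2}.
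\end{equation}
The three terms are nonnegative, and $V_\lambda(r)=\frac{(N-2)^2}{4r^2}+O(1)$ as $r\to0$. For $y=(y_1,\dots,y_M)$ we set $V_{\lambda,y}:=\sum_iV_\lambda(\dd(\cdot,y_i))$.

\begin{prop}[{\cite[Theorem 2.1]{BGGP}, \cite[Theorem 4.2]{BGG}}]\label{known}
For one pole in $\hn$, the operator $-\Delta-\lambda-V_{\lambda,y}$ is nonnegative and critical: it ceases to be nonnegative when any potential $W\gneqq0$ is subtracted. For $M\ge2$ poles in $\cM$ at mutual distances at least $2d$,
\[
\Lambda(\cM,V_{\lambda,y})\ge\lambda-\frac{\pi^2}{d^2}-(M+1)K_N(\lambda,d),
\]
where $K_N(\lambda,d)$ is explicit and decreases to $0$ as $d\to\infty$.
\end{prop}

We call a function $F$ of $M$ variables \emph{admissible} if
\begin{equation}\label{adm}
F(\xi)=\int_{[0,\infty)^M}e^{-t\cdot\xi}\,\dd\nu(t)
\end{equation}
for a nonnegative measure $\nu$, and $F$ is finite on $(1,\infty)^M$. These are the completely monotone functions on $(1,\infty)^M$. Sums and products of admissible functions are admissible. The associated multipolar potential is
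\[
F_y(x):=F\big(\cosh\dd(x,y_1),\dots,\cosh\dd(x,y_M)\big).
\]
By Lemma \ref{cm} below, $V_{\lambda,y}$ is of this form. Our main result is the following.

\begin{thm}\label{main}
Let $N\ge2$, $y_1,\dots,y_M\in\cM$ and $z_1,\dots,z_M\in\hn$. Assume one of the following conditions:
\begin{enumerate}[\rm(a)]
\item $\dd(z_i,z_j)\le\dd(y_i,y_j)$ for all $i,j$, and either $\cM=\hn$ or $M=2$;
\item $z_i=T(y_i)$ for all $i$, where $T:\cM\to\hn$ is $1$-Lipschitz;
\item $\cosh\dd(z_i,z_j)\le\cosh^3\big(\frac13\dd(y_i,y_j)\big)$ for all $i,j$. This holds in particular if $\dd(z_i,z_j)\le\dd(y_i,y_j)-\log4$ for all $i\ne j$.
\end{enumerate}
Then, for every admissible $F$,
\begin{equation}\label{spec}
\Lambda(\cM,F_y)\ge\Lambda(\hn,F_z),
\end{equation}
and, for all $\tau>0$ and all $i,j$,
\begin{equation}\label{heat}
p_\cM^{F_y}(\tau,y_i,y_j)\le p_{\hn}^{F_z}(\tau,z_i,z_j).
\end{equation}
\end{thm}

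Since $F$ need not depend on all its variables, arbitrary points can be counted among the poles. In case (b), for instance, $p_\cM^{F_y}(\tau,x,x')\le p_{\hn}^{F_z}(\tau,Tx,Tx')$ for all $x,x'$. For $F=0$ one recovers the theorems of \cite{McKean} and \cite{DGM} quoted above.

\medskip
Let us apply the theorem to \eqref{Vlambda}. For $2\le M\le N+1$ set
\[
E_{M,\lambda}(d):=\Lambda(\hn,V_{\lambda,z}),\qquad\sigma_M:=\sqrt{\frac{M}{2(M-1)}},
\]
where $z_1,\dots,z_M$ are the vertices of a regular simplex of edge $2d$.

\begin{cor}\label{simplex}
Let $N\ge3$ and $2\le M\le N+1$, and let $y_1,\dots,y_M\in\cM$ have mutual distances at least $2d$. If $\cM=\hn$ or $M=2$, then
\begin{equation}\label{best}
\int_\cM|\nabla u|^2\dv\ge E_{M,\lambda}(d)\int_\cM u^2\dv+\int_\cM V_{\lambda,y}\,u^2\dv\qquad\forall\,u\in C_c^\infty(\cM),
\end{equation}
and $E_{M,\lambda}(d)$ is the largest constant for which this statement is true. In all other cases \eqref{best} holds with the constant $E_{M,\lambda}(d')$, where $\sinh d'=\sigma_M\sinh d$. The function $E_{M,\lambda}$ is nondecreasing, and $d'\ge d+\log\sigma_M>d-\frac12\log2$.
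\end{cor}

The choice $\lambda=N-2$ identifies the separation at which the correction term disappears.

\begin{cor}\label{threshold}
Let $N\ge3$ and $2\le M\le N+1$. The set $\{d:E_{M,N-2}(d)\ge0\}$ is a half-line $[d_M,\infty)$ with $d_M>0$. Consider the inequality
\begin{equation}\label{free}
\int_\cM|\nabla u|^2\dv\ge\sum_{i=1}^M\int_\cM\Big(\frac{(N-2)^2}{4r_i^2}+\frac{(N-2)(N-3)}2\,\frac{r_i\coth r_i-1}{r_i^2}\Big)u^2\dv
\end{equation}
for all $u\in C_c^\infty(\cM)$ and all poles at mutual distances at least $2d$. It holds in $\hn$ if and only if $d\ge d_M$, and it holds on every $\cM$ if $d\ge d_M-\log\sigma_M$. For $M=2$ it holds on every $\cM$ if and only if $d\ge d_2$.
\end{cor}

The numbers $E_{M,\lambda}(d)$ and $d_M$ are determined by one symmetric problem in $\hn$, but we have no closed formula for them. Product potentials give explicit inequalities, such as the next one. It has a positive Poincar\'e term and the critical mass at both poles, however close they are.

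\begin{cor}\label{bipolar}
Let $N\ge3$ and $y_1\ne y_2\in\cM$. For all $u\in C_c^\infty(\cM)$,
\[
\int_\cM|\nabla u|^2\dv\ge\frac{N(N-2)}4\int_\cM u^2\dv+\frac{(N-2)^2}{16}\int_\cM\frac{\sinh^2(\dd(y_1,y_2)/2)}{\sinh^2(r_1/2)\,\sinh^2(r_2/2)}\,u^2\dv .
\]
The constant $(N-2)^2/16$ is sharp on every $\cM$.
\end{cor}

\section{Proof of Theorem \ref{main}}\label{proofs}

We use the hyperboloid model. On $\mathbb R^{N+1}$ let $\langle v,w\rangle=v_0w_0-v_1w_1-\dots-v_Nw_N$, let $\cC=\{v:\langle v,v\rangle>0,\ v_0>0\}$, and write $|v|=\langle v,v\rangle^{1/2}$ for $v\in\overline\cC$. Then $\hn=\{z\in\cC:|z|=1\}$ and $\cosh\dd(z,z')=\langle z,z'\rangle$. The cone $\overline\cC$ is convex, and $|v+w|\ge|v|+|w|$ on it. The heat semigroup of the model space is denoted by $\hat P_\tau$.

Two classical results of metric geometry are needed; see also \cite{AKP}.

\smallskip
\noindent\emph{Majorization} (Reshetnyak \cite{Resh}). Given four points of $\cM$ in cyclic order, there are a solid convex quadrilateral in $\mathbb H^2$, possibly degenerate, and a $1$-Lipschitz map from it to $\cM$ that sends its vertices to the given points and each side isometrically onto the corresponding geodesic segment. If the curvature is only nonpositive, the same holds with $\mathbb R^2$ in place of $\mathbb H^2$.

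\smallskip
\noindent\emph{Extension} (Kirszbraun, Valentine; see \cite{Val,LangS}). A $1$-Lipschitz map from a subset of $\mathbb H^L$ to $\hn$ extends to a $1$-Lipschitz map on $\mathbb H^L$. The same holds for $\mathbb R^L$ and $\rn$.

\subsection{Technical lemmas}

\begin{lem}\label{cm}
The functions $r^{-2}$, $(\sinh r)^{-2}$, $(\sinh\frac r2)^{-2}$ and $r^{-2}(r\coth r-1)$ are admissible functions of $\xi=\cosh r$.
\end{lem}

\begin{proof}
By Bernstein's theorem it suffices to check complete monotonicity on $(1,\infty)$. This is clear for $(\sinh r)^{-2}=(\xi-1)^{-1}(\xi+1)^{-1}$ and $(\sinh\frac r2)^{-2}=2(\xi-1)^{-1}$. Next,
\[
\frac{\dd(r^2)}{\dd\xi}=\frac{2r}{\sinh r}=\int_0^\infty\frac{2\,\dd t}{\xi+\cosh t}
\]
is completely monotone, so $r^2$ is a Bernstein function of $\xi-1$. Hence every completely monotone function of $r^2$ is completely monotone in $\xi$, see \cite[Chapter 3]{SSV}. This applies to $r^{-2}$ and to $r^{-2}(r\coth r-1)=\sum_{k\ge1}2(r^2+k^2\pi^2)^{-1}$.
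\end{proof}

We say that a continuous function $\phi:\cM\to(0,\infty)$ is \emph{cosh-convex} if
\begin{equation}\label{cc}
\sinh(a+b)\,\phi(\eta(0))\le\sinh b\ \phi(\eta(-a))+\sinh a\ \phi(\eta(b))
\end{equation}
for all unit speed geodesics $\eta$ and all $a,b>0$. This is the integrated form of $(\phi\circ\eta)''\ge\phi\circ\eta$, a notion studied in \cite{AB}. Cosh-convex functions form a convex cone. By the Hessian comparison theorem, the cone contains $\cosh\dd(\cdot,y)$ for every $y\in\cM$.

Along a geodesic of $\mathbb H^2$, the position vector satisfies \eqref{cc} with equality. Thus \eqref{cc} can be restated as follows. Let a segment $[W_0,W_1]\subset\mathbb H^2$ be mapped isometrically onto a segment $[w_0,w_1]\subset\cM$, with $W\mapsto w$. Then, for $\beta_0,\beta_1>0$,
\begin{equation}\label{cc2}
\beta W=\beta_0W_0+\beta_1W_1\quad\Longrightarrow\quad\beta\phi(w)\le\beta_0\phi(w_0)+\beta_1\phi(w_1).
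\end{equation}

\begin{lem}\label{lap}
If $\psi$ is cosh-convex, then $\Delta\psi\ge N\psi$ in the sense of distributions.
\end{lem}

\begin{proof}
Let $A_hf(x)$ be the mean of $f(\exp_x(h\theta))$ over the unit vectors $\theta$ at $x$. By the invariance of the Liouville measure, $A_h$ is symmetric with respect to $\dd v_g$. From \eqref{cc} with $a=b=h$ we get $A_h\psi\ge\psi\cosh h$. So $\int\psi\,(A_h\zeta-\zeta\cosh h)\dv\ge0$ for $0\le\zeta\in C_c^\infty(\cM)$. Now divide by $h^2$ and use that $A_h\zeta=\zeta+\frac{h^2}{2N}\Delta\zeta+o(h^2)$ uniformly as $h\to0$.
\end{proof}

The following lemma is the main geometric step.

\begin{lem}\label{envelope}
Let $\rho:\cM\to[0,\infty)$ be such that $\cosh\rho$ is cosh-convex, and let
\[
\tilde\rho(x):=\min_{w\in\cM}\big\{\rho(w)+\dd(x,w)\big\}
\]
be its largest $1$-Lipschitz minorant. Then $\cosh\tilde\rho$ is cosh-convex.
\end{lem}

\begin{proof}
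The minimum is attained because $\rho$ is continuous and nonnegative. Put $\phi=\cosh\rho$ and $\psi=\cosh\tilde\rho$. For $\ell\ge0$ and $\beta\ge e^\ell$ let
\[
R(\beta,\ell):=\sqrt{\beta^2-2\beta\cosh\ell+1},
\]
which decreases in $\ell$. For every $a\ge0$,
\[
\cosh(a+\ell)=\inf_{\beta\ge e^\ell}\big\{\beta\cosh a-R(\beta,\ell)\big\}.
\]
For $\ell=0$ the infimum is attained at $\beta=1$. For $\ell>0$ write $\beta=\cosh\ell+\sinh\ell\cosh t$ with $t\ge0$. Then $R=\sinh\ell\sinh t$, and the formula follows from $\inf_{t\ge0}(\cosh a\cosh t-\sinh t)=\sinh a$. Therefore
\begin{equation}\label{infconv}
\psi(x)=\inf\big\{\beta\phi(w)-R(\beta,\dd(x,w)):\ w\in\cM,\ \beta\ge e^{\dd(x,w)}\big\}.
\end{equation}
If $X,W\in\mathbb H^2$ are at distance $\ell$, then $\langle\beta W-X,\beta W-X\rangle=(\beta-e^\ell)(\beta-e^{-\ell})$ and $\langle\beta W-X,W\rangle=\beta-\cosh\ell$. Hence
\begin{equation}\label{causal}
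\beta W-X\in\overline\cC\iff\beta\ge e^\ell,\qquad\text{and in this case}\quad|\beta W-X|=R(\beta,\ell).
\end{equation}

Let $x$ be an interior point of a segment $[x_0,x_1]\subset\cM$. For $j=0,1$ choose any $w_j\in\cM$ and $\beta_j\ge e^{\dd(x_j,w_j)}$. Let $X_0X_1W_1W_0$ be a quadrilateral in $\mathbb H^2$ majorizing $x_0x_1w_1w_0$, and let $X=\alpha_0X_0+\alpha_1X_1$ be the point of $[X_0,X_1]$ sent to $x$. The coefficients $\alpha_0,\alpha_1>0$ depend only on $x,x_0,x_1$. Define $\beta>0$ and $W\in[W_0,W_1]$ by
\[
\beta W=\alpha_0\beta_0W_0+\alpha_1\beta_1W_1,
\]
and let $w\in[w_0,w_1]$ be the image of $W$. By \eqref{cc2},
\[
\beta\phi(w)\le\alpha_0\beta_0\phi(w_0)+\alpha_1\beta_1\phi(w_1).
\]
By \eqref{causal}, the vector $\beta W-X=\sum_j\alpha_j(\beta_jW_j-X_j)$ lies in $\overline\cC$. Since $\dd(x,w)\le\dd(X,W)$, it follows that $\beta\ge e^{\dd(x,w)}$ and
\[
R(\beta,\dd(x,w))\ge|\beta W-X|\ge\sum_j\alpha_j|\beta_jW_j-X_j|=\sum_j\alpha_jR(\beta_j,\dd(x_j,w_j)).
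\]
Using $(w,\beta)$ in \eqref{infconv}, we obtain
\[
\psi(x)\le\sum_j\alpha_j\big\{\beta_j\phi(w_j)-R(\beta_j,\dd(x_j,w_j))\big\}.
\]
The infimum over $(w_0,\beta_0)$ and $(w_1,\beta_1)$ gives $\psi(x)\le\alpha_0\psi(x_0)+\alpha_1\psi(x_1)$, which is \eqref{cc}.
\end{proof}

Next we let the heat flow act on exponentials. The measure used below comes from the known link between hyperbolic heat flow and exponential functionals of Brownian motion, see \cite{MY}.

\begin{lem}\label{flow}
For $s,\tau>0$ there is a finite nonnegative measure $k_{s,\tau}$ on $(0,\infty)$ such that:
\begin{enumerate}[\rm(i)]
\item $\hat P_\tau e^{-s\langle m,\cdot\rangle}=\int e^{-a\langle m,\cdot\rangle}\,\dd k_{s,\tau}(a)$ on $\hn$, for every $m\in\hn$;
\item $P_\tau e^{-s\psi}\le\int e^{-a\psi}\,\dd k_{s,\tau}(a)$ on $\cM$, whenever $\psi=\cosh\tilde\rho$ is cosh-convex and $\tilde\rho$ is $1$-Lipschitz.
\end{enumerate}
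\end{lem}

\begin{proof}
Let $B$ be a standard real Brownian motion and $S_\tau=s\exp(\sqrt2B_\tau+(N-1)\tau)$, so that $\dd S=NS\,\dd\tau+\sqrt2\,S\,\dd B$. Let $k_{s,\tau}$ be the law of $S_\tau$ weighted by $\exp(-\int_0^\tau S_t^2\,\dd t)$. For $\xi\ge1$ put
\[
U(\tau,\xi):=\int e^{-a\xi}\,\dd k_{s,\tau}(a)=\mathbb E\,Y_\tau,\qquad Y_\tau:=\exp\Big(-\xi S_\tau-\int_0^\tau S_t^2\,\dd t\Big).
\]
It\^o's formula gives $\dd Y=\big((\xi^2-1)S^2-N\xi S\big)Y\,\dd\tau-\sqrt2\,\xi SY\,\dd B$, and each process $S^nY$ is bounded. Hence
\begin{equation}\label{U}
U_\tau=(\xi^2-1)U_{\xi\xi}+N\xi U_\xi,\qquad U(0,\xi)=e^{-s\xi},
\end{equation}
with $0\le U\le1$ and $U_\xi\le0\le U_{\xi\xi}$.

On $\hn$ the function $\psi=\langle m,\cdot\rangle$ satisfies $|\nabla\psi|^2=\psi^2-1$ and $\Delta\psi=N\psi$. So $U(\tau,\psi)$ is a bounded solution of the heat equation. Such solutions on $\hn$ are determined by their initial data, which proves (i).

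In case (ii), $\psi$ is locally Lipschitz and $|\nabla\psi|^2\le\psi^2-1$ a.e. Let $f=U(\tau,\psi)$ and $0\le\zeta\in C_c^\infty(\cM)$. Testing Lemma \ref{lap} with the nonnegative Lipschitz function $-U_\xi(\tau,\psi)\zeta$, we find
\begin{align*}
\int\nabla f\cdot\nabla\zeta\dv&=\int\big(\nabla\psi\cdot\nabla(U_\xi\zeta)-U_{\xi\xi}|\nabla\psi|^2\zeta\big)\dv\\
&\ge-\int\big(N\psi U_\xi+(\psi^2-1)U_{\xi\xi}\big)\zeta\dv=-\int\zeta\,\partial_\tau f\dv .
\end{align*}
Thus $f$ is a nonnegative weak supersolution with initial datum $e^{-s\psi}$. By the maximum principle it dominates the Dirichlet heat flow of $e^{-s\psi}$ in every ball. These flows increase to $P_\tau e^{-s\psi}$ as the balls exhaust $\cM$, see \cite{Gri}.
\end{proof}

\subsection{Comparison for dominated configurations}

The three assumptions of Theorem \ref{main} enter only through one consequence. A \emph{chain} is a finite sequence $x_0,\dots,x_n$ in $\cM$, with $n\ge0$. A \emph{shadow} of it is a sequence $\hat x_0,\dots,\hat x_n$ in $\hn$ such that
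\begin{equation}\label{shadow}
\dd(\hat x_k,\hat x_{k+1})\le\dd(x_k,x_{k+1})\quad\text{and}\quad\dd(\hat x_k,z_i)\le\dd(x_k,y_i)
\end{equation}
for all $k$ and $i$. We say that $y$ \emph{dominates} $z$ if every chain has a shadow.

\begin{prop}\label{dom}
If $y$ dominates $z$, then \eqref{spec} and \eqref{heat} hold for every admissible $F$.
\end{prop}

\begin{proof}
\emph{Step 1: test pairs.} Call $(\phi,v)$ a test pair if $\phi$ is cosh-convex, $v\in\cC$, and every chain has a shadow with
\[
\langle v,\hat x_0\rangle\le\phi(x_0).
\]
Test pairs have three properties.
\begin{enumerate}
\item[(T1)] $(s\cosh\dd(\cdot,y_j),sz_j)$ is a test pair for all $s>0$ and all $j$.
\item[(T2)] If $(\phi,v)$ is a test pair and $t\in[0,\infty)^M$, then so is $\big(\phi+\sum_it_i\cosh\dd(\cdot,y_i),\ v+\sum_it_iz_i\big)$.
\item[(T3)] Let $(\phi,v)$ be a test pair, $s=|v|$ and $m=v/s$. There is a function $\psi$ as in Lemma \ref{flow}(ii) such that $s\psi\le\phi$ and $(a\psi,am)$ is a test pair for every $a>0$.
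\end{enumerate}
The first two follow from domination and the second inequality in \eqref{shadow}. For (T3), chains with one point show that $\phi\ge s$, so $\phi=s\cosh\rho$ with $\rho\ge0$. Let $\psi=\cosh\tilde\rho$. It is cosh-convex by Lemma \ref{envelope}, and $s\psi\le\phi$. Given a chain $x_0,\dots,x_n$, choose $w$ with $\tilde\rho(x_0)=\rho(w)+\dd(w,x_0)$. The longer chain $w,x_0,\dots,x_n$ has a shadow $\hat w,\hat x_0,\dots,\hat x_n$ with $\dd(m,\hat w)\le\rho(w)$. Then
\[
\dd(m,\hat x_0)\le\rho(w)+\dd(w,x_0)=\tilde\rho(x_0),
\]
that is, $\langle m,\hat x_0\rangle\le\psi(x_0)$. This proves (T3).

\smallskip
\emph{Step 2: an order between measures.} Assume for now that the measure $\nu$ in \eqref{adm} has compact support. Then $\nu$ is finite, and $V:=F_y$ and $\hat V:=F_z$ are smooth and bounded. For finite nonnegative measures $\mu$ on $\cM$ and $\hat\mu$ on $\hn$, write $\mu\preceq\hat\mu$ if
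\[
\int_\cM e^{-\phi}\,\dd\mu\le\int_{\hn}e^{-\langle v,\cdot\rangle}\,\dd\hat\mu\qquad\text{for all test pairs }(\phi,v).
\]
The only shadow of the one-point chain $y_i$ is $z_i$, so $\delta_{y_i}\preceq\delta_{z_i}$.

Suppose that $\mu\preceq\hat\mu$. Applying the definition to the pairs in (T2) and integrating with respect to $\nu$ gives $V\mu\preceq\hat V\hat\mu$. Moreover, for a test pair $(\phi,v)$, Lemma \ref{flow} and (T3) give
\begin{align*}
\int P_\tau e^{-\phi}\,\dd\mu\le\int P_\tau e^{-s\psi}\,\dd\mu&\le\iint e^{-a\psi}\,\dd\mu\,\dd k_{s,\tau}(a)\\
&\le\iint e^{-a\langle m,\cdot\rangle}\,\dd\hat\mu\,\dd k_{s,\tau}(a)=\int\hat P_\tau e^{-\langle v,\cdot\rangle}\,\dd\hat\mu .
\end{align*}
So the order is preserved by the potentials and by the heat flows. It is also preserved by sums and integrals. Starting from $\delta_{y_i}\preceq\delta_{z_i}$ and summing the series \eqref{dyson}, we conclude that
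\[
p_\cM^V(\tau,y_i,\cdot)\dv\preceq p_{\hn}^{\hat V}(\tau,z_i,\cdot)\,\dd v_{\hn}.
\]

\smallskip
\emph{Step 3: conclusion.} Test the last relation with the pair in (T1), multiply by $e^s(s/2\pi)^{N/2}$ and let $s\to\infty$. Normal coordinates at $y_j$ show that the lower limit of the left side is at least $p_\cM^V(\tau,y_i,y_j)$. The right side tends to $p_{\hn}^{\hat V}(\tau,z_i,z_j)$, since this kernel is bounded and continuous. This is \eqref{heat}.

Let $u\in C_c^\infty(\cM)$ with $\|u\|_2=1$, and put $Q=\int(|\nabla u|^2-Vu^2)\dv$. There is $A>0$ with $|u|\le A\,p_\cM^V(1,y_1,\cdot)$. Jensen's inequality for the spectral measure of $u$, the semigroup property and \eqref{heat} give
\begin{align*}
e^{-\tau Q}\le\big(u,e^{\tau(\Delta+V)}u\big)_{L^2}&\le A^2p_\cM^V(\tau+2,y_1,y_1)\\
&\le A^2p_{\hn}^{\hat V}(\tau+2,z_1,z_1)\le A^2e^{-\tau\Lambda(\hn,\hat V)}\,p_{\hn}^{\hat V}(2,z_1,z_1).
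\end{align*}
Letting $\tau\to\infty$ yields $Q\ge\Lambda(\hn,\hat V)$, which is \eqref{spec}.

For a general $F$, let $F^n$ be defined by the restriction of $\nu$ to $[0,n]^M$. Then $F^n\uparrow F$ and $\Lambda(\cM,F^n_y)\ge\Lambda(\hn,F^n_z)\ge\Lambda(\hn,F_z)$. Both assertions follow by monotone convergence.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{dom}, it remains to show that $y$ dominates $z$. In case (b), the image of a chain under $T$ is a shadow. Case (a) reduces to (b). If $\cM=\hn$ this is the extension theorem. If $M=2$, let $T(x)$ be the point of $[z_1,z_2]$ at distance $\min\{\dd(x,y_1),\dd(z_1,z_2)\}$ from $z_1$.

Assume (c) and fix a chain $x_0,\dots,x_n$. Put $s_k=\sum_{l<k}\dd(x_l,x_{l+1})$ and $\ell_{ki}=\dd(x_k,y_i)$. We lay the chain along a geodesic of $\mathbb H^L$, with $L=1+(n+1)M$, and attach legs of lengths $\ell_{ki}$ in mutually orthogonal directions. Denote the standard basis of $\mathbb R^{L+1}$ by $e_0,e_1,(e_{ki})$ and set
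\[
X_k=\cosh s_k\,e_0+\sinh s_k\,e_1,\qquad Y_{ki}=\cosh\ell_{ki}\,X_k+\sinh\ell_{ki}\,e_{ki}.
\]
Then $\dd(X_k,X_{k+1})=\dd(x_k,x_{k+1})$ and $\dd(X_k,Y_{ki})=\ell_{ki}$. The triangle inequality gives $\ell_{ki}+|s_k-s_l|+\ell_{lj}\ge\dd(y_i,y_j)$. Since $\log\cosh$ is convex, for $i\ne j$ we get
\[
\langle Y_{ki},Y_{lj}\rangle=\cosh\ell_{ki}\,\cosh(s_k-s_l)\,\cosh\ell_{lj}\ge\cosh^3\big(\tfrac13\dd(y_i,y_j)\big)\ge\langle z_i,z_j\rangle .
\]
Hence $Y_{ki}\mapsto z_i$ is a well defined $1$-Lipschitz map. Extend it to $\mathbb H^L$. The images of $X_0,\dots,X_n$ satisfy \eqref{shadow}, so they form a shadow.

Finally, if $D\ge\log4$, then
\[
\cosh(D-\log4)=\tfrac18e^D+2e^{-D}\le\tfrac14\cosh D+\tfrac34\cosh\tfrac D3=\cosh^3\tfrac D3 .
\]
This proves the last assertion in (c). \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{simplex}]
Inequality \eqref{best} and the monotonicity of $E_{M,\lambda}$ follow from Lemma \ref{cm} and Theorem \ref{main}(a). The regular simplex in $\hn$ shows that the constant is optimal.

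In the general case fix $o\in\hn$ and unit vectors $\theta_1,\dots,\theta_M$ at $o$ with $\theta_i\cdot\theta_j=-1/(M-1)$ for $i\ne j$. The open balls $B(y_i,d)$ are disjoint. Define
\begin{equation}\label{star}
T(x)=\exp_o\big((d-r_i(x))\,\theta_i\big)\ \text{ on }B(y_i,d),\qquad T(x)=o\ \text{ elsewhere.}
\end{equation}
If $x\in B(y_i,d)$ and $x'\in B(y_j,d)$ with $i\ne j$, then $\dd(Tx,Tx')\le2d-r_i(x)-r_j(x')\le\dd(x,x')$. The same bound in the other cases holds because each $(d-r_i)_+$ is $1$-Lipschitz. The points $T(y_i)$ form a regular simplex of circumradius $d$, whose edge $2d'$ satisfies $\sinh d'=\sigma_M\sinh d$. Theorem \ref{main}(b) now applies. The lower bound on $d'$ follows from $\sinh(d-a)\le e^{-a}\sinh d$ for $a\ge0$.
\end{proof}

The map \eqref{star} is $1$-Lipschitz for any $M$ and any unit vectors $\theta_i$. So, for any number of poles at mutual distances at least $2d$, one may take as $z_i$ arbitrary points of a sphere of radius $d$ in $\hn$.

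\begin{proof}[Proof of Corollary \ref{threshold}]
Inequality \eqref{free} says that $\Lambda(\cM,V_{N-2,y})\ge0$. Let the simplex vary with fixed center and directions. Since $V_{N-2}$ is locally integrable, $E_{M,N-2}$ is an infimum of continuous functions of $d\in[0,\infty)$, so $\{E_{M,N-2}\ge0\}$ is closed. This set contains all large $d$ by Proposition \ref{known}. It does not contain $0$, because the mass $M(N-2)^2/4$ at one point is supercritical. By monotonicity it is a half-line. The other assertions follow from Corollary \ref{simplex} and $\sigma_2=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bipolar}]
By Lemma \ref{cm} and Theorem \ref{main}(a) we may assume that $\cM=\hn$. In the half-space model, with $u=x_N^{(N-2)/2}w$, we have
\[
\int_{\hn}\Big(|\nabla u|^2-\frac{N(N-2)}4u^2\Big)\dd v_{\hn}=\int_{\rn_+}|\nabla w|^2\,\dd x,\qquad w^2\,\dd x=x_N^2u^2\,\dd v_{\hn},
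\]
and $|x-x'|^2=4x_Nx_N'\sinh^2(\dd(x,x')/2)$. So the inequality is \eqref{cz} with $M=2$, applied to $w$. The constant is sharp because the potential is asymptotic to $(N-2)^2/(4r_i^2)$ at $y_i$.
\end{proof}

\section{General Cartan-Hadamard manifolds}\label{general}

We now assume only that the curvature of $\cM$ is nonpositive, so that the model space is $\rn$. For $F$ as in \eqref{adm} and finite on $(0,\infty)^M$, set
\[
F^0_y(x):=F\big(\dd(x,y_1)^2,\dots,\dd(x,y_M)^2\big).
\]
This class contains all positive combinations of products of negative powers of $r_1,\dots,r_M$.

\begin{thm}\label{flat}
Let $\cM$ be a Cartan-Hadamard manifold of dimension $N\ge2$, $y_1,\dots,y_M\in\cM$ and $z_1,\dots,z_M\in\rn$. Assume one of the following conditions:
\begin{enumerate}[\rm(a)]
\item $|z_i-z_j|\le\dd(y_i,y_j)$ for all $i,j$, and either $\cM=\rn$ or $M=2$;
\item $z_i=T(y_i)$ for all $i$, where $T:\cM\to\rn$ is $1$-Lipschitz;
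\item $\sqrt3\,|z_i-z_j|\le\dd(y_i,y_j)$ for all $i,j$.
\end{enumerate}
Then, for every $F$ as above, all $\tau>0$ and all $i,j$,
\[
\Lambda(\cM,F^0_y)\ge\Lambda(\rn,F^0_z)\qquad\text{and}\qquad p_\cM^{F^0_y}(\tau,y_i,y_j)\le p_{\rn}^{F^0_z}(\tau,z_i,z_j).
\]
\end{thm}

The case $\cM=\rn$ is essentially Lieb's theorem \cite{Lieb}. Applying (a) to \eqref{cz} with $M=2$ gives the following inequality, whose potential has the critical mass at both poles.

\begin{cor}
Let $\cM$ be a Cartan-Hadamard manifold of dimension $N\ge3$ and $y_1\ne y_2\in\cM$. For all $u\in C_c^\infty(\cM)$,
\[
\int_\cM|\nabla u|^2\dv\ge\frac{(N-2)^2}4\int_\cM\frac{\dd(y_1,y_2)^2}{\dd(x,y_1)^2\,\dd(x,y_2)^2}\,u^2\dv,
\]
and the constant is sharp.
\end{cor}

\subsection{Proof of Theorem \ref{flat}}

Define shadows in $\rn$ by \eqref{shadow}. In cases (a) and (b), $y$ dominates $z$ exactly as before. In case (c) take $X_k=s_ke_1$ and $Y_{ki}=X_k+\ell_{ki}e_{ki}$ in $\mathbb R^L$. For $i\ne j$,
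\[
|Y_{ki}-Y_{lj}|^2=\ell_{ki}^2+(s_k-s_l)^2+\ell_{lj}^2\ge\tfrac13\dd(y_i,y_j)^2\ge|z_i-z_j|^2,
\]
and the extension theorem again provides a shadow.

A test pair is now a pair $(\phi,\hat\phi)$ with the following properties. First, $\hat\phi(z)=s|z-m|^2+b$ for some $s>0$, $m\in\rn$ and $b\in\mathbb R$. Second, $\phi$ is continuous and $t\mapsto\phi(\eta(t))-st^2$ is convex for every unit speed geodesic $\eta$. Third, every chain has a shadow with $\hat\phi(\hat x_0)\le\phi(x_0)$. In particular $\phi\ge b$. By Hessian comparison and \eqref{shadow}, $(s\,\dd(\cdot,y_j)^2,s|\cdot-z_j|^2)$ is a test pair, and adding it to a test pair gives a test pair. These facts replace (T1) and (T2).

In place of Lemmas \ref{envelope} and \ref{flow} we use the Hopf-Lax, or Moreau, envelope (see \cite{Bacak}):
\[
\phi_\tau(x):=\min_{w\in\cM}\Big\{\phi(w)+\frac{\dd(x,w)^2}{4\tau}\Big\}.
\]
The same operation in $\rn$ gives $\hat\phi_\tau(z)=s_\tau|z-m|^2+b$, with $s_\tau=s/(1+4s\tau)$. We claim that $(\phi_\tau,\hat\phi_\tau)$ is a test pair and that
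\begin{equation}\label{HL}
P_\tau e^{-\phi}\le(1+4s\tau)^{-N/2}e^{-\phi_\tau},\qquad\hat P_\tau e^{-\hat\phi}=(1+4s\tau)^{-N/2}e^{-\hat\phi_\tau}.
\end{equation}

Given a chain, put in front of it a minimizer $w$ for $\phi_\tau(x_0)$, and take a shadow with $\hat\phi(\hat w)\le\phi(w)$. Then $\hat\phi_\tau(\hat x_0)\le\hat\phi(\hat w)+|\hat x_0-\hat w|^2/(4\tau)\le\phi_\tau(x_0)$, which is the third property.

For the convexity, let $w_j$ be a minimizer for $\phi_\tau(x_j)$, $j=0,1$. Let $x$ and $w$ be the midpoints of $[x_0,x_1]$ and $[w_0,w_1]$, and let $D$ and $D'$ be the lengths of these segments. Majorization and the parallelogram law give
\[
\dd(x,w)^2\le\tfrac12\dd(x_0,w_0)^2+\tfrac12\dd(x_1,w_1)^2-\tfrac14(D-D')^2 .
\]
Also $\phi(w)\le\frac12\phi(w_0)+\frac12\phi(w_1)-\frac s4D'^2$, and $sD'^2+(D-D')^2/(4\tau)\ge s_\tau D^2$. Hence
\[
\phi_\tau(x)\le\tfrac12\phi_\tau(x_0)+\tfrac12\phi_\tau(x_1)-\tfrac14s_\tau D^2 .
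\]
Since the minimizers are locally bounded, $(\tau,x)\mapsto\phi_\tau(x)$ is locally Lipschitz for $\tau>0$. So $(\phi_\tau,\hat\phi_\tau)$ is a test pair, and the proof of Lemma \ref{lap} shows that $\Delta\phi_\tau\ge2Ns_\tau$.

For a tangent vector $\theta$ at $x$ and $h>0$, the triangle inequality gives $\phi_{\tau+h}(\exp_x(h\theta))\le\phi_\tau(x)+h|\theta|^2/4$. Taking $\theta=2\nabla\phi_\tau$ at points of differentiability, we get $\partial_\tau\phi_\tau+|\nabla\phi_\tau|^2\le0$ a.e. Thus $f_\tau=(1+4s\tau)^{-N/2}e^{-\phi_\tau}$ satisfies, in the weak sense,
\[
(\partial_\tau-\Delta)f_\tau=f_\tau\big(\Delta\phi_\tau-2Ns_\tau-\partial_\tau\phi_\tau-|\nabla\phi_\tau|^2\big)\ge0 .
\]
As in Lemma \ref{flow}, this implies $P_\tau f_\varepsilon\le f_{\tau+\varepsilon}$ for $\varepsilon>0$. Since $\phi_\varepsilon\le\phi$, letting $\varepsilon\to0$ proves the inequality in \eqref{HL}. The equality is a Gaussian integral.

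Write $\mu\preceq\hat\mu$ if $\int e^{-\phi}\,\dd\mu\le\int e^{-\hat\phi}\,\dd\hat\mu$ for all test pairs. We have shown that this order is preserved by the potentials and by the heat flows, and again $\delta_{y_i}\preceq\delta_{z_i}$. Steps 2 and 3 of Proposition \ref{dom} now apply, with the normalizing factor $(s/\pi)^{N/2}$. \qed

\section{Remarks on sharpness and criticality}\label{remarks}

With three or more poles, lowering the curvature at fixed mutual distances can destroy an inequality, because it creates points that are closer to all the poles at once. This determines exactly which regular simplices can serve as models.

\begin{prop}\label{sharp}
Let $2\le M\le N+1$ and $d>0$, and let $z$ be a regular simplex in $\hn$ with $M$ vertices and circumradius $R$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item inequality \eqref{spec} holds for all admissible $F$, all $N$-dimensional Cartan-Hadamard manifolds of curvature at most $-1$, and all poles at mutual distances at least $2d$;
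\item $R\le d$.
\end{enumerate}
\end{prop}

\begin{proof}
If $R\le d$, use the map \eqref{star} with $R$ in place of $d$ and Theorem \ref{main}(b).

Let $R>d$. Take for $\cM$ the space of constant curvature $-\kappa^2$, and for $y$ a regular simplex of edge $2d$. Its circumradius $R_\kappa$ satisfies $\sigma_M\sinh(\kappa R_\kappa)=\sinh(\kappa d)$, so $R_\kappa\to d$ as $\kappa\to\infty$. Fix $\kappa\ge1$ with $R_\kappa<R$, and let $F(\xi)=A\exp(-\sum_i\xi_i)$. On $\hn$ we have $\sum_i\langle\cdot,z_i\rangle\ge|\sum_iz_i|=M\cosh R$, hence $\Lambda(\hn,F_z)\ge-Ae^{-M\cosh R}$. Test functions supported near the center of $y$ give
\[
\limsup_{A\to\infty}A^{-1}\Lambda(\cM,F_y)\le-e^{-M\cosh R_\kappa}<-e^{-M\cosh R}.
\]
So \eqref{spec} fails for large $A$.
\end{proof}

For $M\ge3$ a regular simplex of edge $2d$ has $R>d$, so Theorem \ref{main}(a) does not extend to three poles on general manifolds. Moreover, let $0<a<\log2$ and $M=N+1$. The simplex of edge $2d-a$ has $\sinh R=\sigma_M^{-1}\sinh(d-a/2)$, so $R>d$ when $N$ and $d$ are large. Hence the least constant that can replace $\log4$ in Theorem \ref{main}(c), in all dimensions, lies in $[\log2,\log4]$. We do not know its value, nor the extremal configurations in $\hn$ for $M>N+1$.

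\medskip
It is pointed out in \cite[Section 5]{BGG} that the criticality of the unipolar inequality is lost in the multipolar inequality proved there. A standard spectral gap argument shows that it is recovered at the best constant. In particular, \eqref{best} is critical for the regular simplex.

\begin{prop}
Let $N\ge3$ and $M\ge2$, let $z_1,\dots,z_M\in\hn$ be distinct, and put $\Lambda=\Lambda(\hn,V_{\lambda,z})$. Then $-\Delta-V_{\lambda,z}-\Lambda$ is critical in $\Omega=\hn\setminus\{z_1,\dots,z_M\}$.
\end{prop}

\begin{proof}
Let $q\ge0$ be the quadratic form of this operator. Proposition \ref{known} gives $-\infty<\Lambda<\lambda\le(N-1)^2/4$. Since $V_{\lambda,z}$ vanishes at infinity, there is $\varepsilon>0$ with $q(u)\ge\varepsilon\|u\|_2^2$ for $u$ supported outside a large ball. Near a pole, $V_{\lambda,z}\le\frac{(N-2)^2}{4\sinh^2r_i}+C$. In the ball model centered at that pole, the improved Hardy inequality of \cite{BV} therefore gives $q(u)\ge(c\,\varrho^{-2}-C)\|u\|_2^2$ for $u$ supported in $B(z_i,\varrho)$ with $\varrho$ small. By IMS localization there is a compact set $K\subset\Omega$ such that
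\[
q(u)\ge\varepsilon\|u\|_2^2-C\int_Ku^2\,\dd v_{\hn}\qquad\forall\,u\in C_c^\infty(\Omega).
\]
If the operator were not critical, the ground state alternative \cite{PT} would give $q(u)\ge c\int_Ku^2\,\dd v_{\hn}$ for some $c>0$. The two bounds together yield $q(u)\ge\varepsilon'\|u\|_2^2$ on $C_c^\infty(\Omega)$ with $\varepsilon'>0$. This space is dense in $H^1(\hn)$, where $q$ is continuous by \eqref{hardy}, and we reach a contradiction with the definition of $\Lambda$.
\end{proof}

\end{document}
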